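# A short proof of the F. and M. Riesz theorem for planar vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berhanu and Hounie proved that if the boundary value of a solution of a locally integrable planar vector field is a measure, then that measure is absolutely continuous. We prove this using Taylor's formula, Runge's theorem and one explicit family of rational functions. The proof needs no microlocal analysis, no holomorphic extension theorem, and not even the classical F. and M. Riesz theorem. Elliptic and degenerate boundary points are treated together.

## 1. Introduction

Let $U\subset\mathbb R^2$ be an open neighbourhood of the origin. Put $U_+=U\cap\{t>0\}$ and $U_0=\{x:(x,0)\in U\}$, and let
$$L=\partial_t+a(x,t)\,\partial_x,\qquad a\in C^\infty(U;\mathbb C).$$
The field $L$ is *locally integrable* if near each point of $U$ there is a smooth function $Z$ with $LZ=0$ and $dZ\neq0$.

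**Theorem 1** (Berhanu–Hounie [BH1, Theorem 1.1]). *Let $L$ be locally integrable. Suppose that $f\in C^1(U_+)$ satisfies $Lf=0$ and that, for some integer $N$, $|f(x,t)|=O(t^{-N})$ as $t\to0^+$, locally uniformly in $x$. Then $bf=\lim_{t\to0^+}f(\cdot,t)$ exists in $\mathcal D'(U_0)$. If $bf$ is a measure, it is absolutely continuous with respect to Lebesgue measure.*

### Previous work

The case $a=-i$ is the local form of the theorem of F. and M. Riesz [RR]. That theorem has short elementary proofs, notably by Øksendal [Ø] and Doss [D]. Brummelhuis [Br] gave a microlocal generalization.

The proof of Theorem 1 in [BH1] first constructs the trace and then divides the boundary into two parts.

* Suppose that, in suitable coordinates, $a(x,\cdot)$ does not vanish identically on any interval $[0,\varepsilon]$. At such points $x$, the proof establishes exponential decay of an FBI transform, using a carefully chosen sequence of scales. The extension theorem of Baouendi, Chang and Treves [BCT] and the classical F. and M. Riesz theorem then give absolute continuity.
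* On the remaining set, it uses a separate argument with estimates weighted by the distance to closed subsets of that set.

In [BH2, Corollary 1.3] the same proof is adapted to continuous solutions whose local $L^1$ norms in $x$ are $O(t^{-N})$. Further conditions for the existence of traces, with applications to the F. and M. Riesz property, are studied in [BH3]. I know of no earlier proof of Theorem 1 simpler than the one just described.

### What is new

The contribution of this paper is the proof. It looks at only two curves, $Z(\cdot,0)$ and $Z(\cdot,T)$, for one arbitrary small $T$.

Taylor's formula gives the existence of the trace, together with an inequality that compares polynomials on these two curves (Section 3). That inequality alone forces absolute continuity, however the curves cross or touch (Section 2). It is therefore unnecessary to examine how $L$ degenerates or oscillates for $0<t<T$, and both parts of the earlier argument disappear.

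Section 4, which is not needed for Theorem 1, shows that the argument also applies to continuous solutions with no growth hypothesis.

Apart from calculus and basic measure theory, the proof of Theorem 1 uses only the following result [R, Theorem 13.9].

> **Runge's theorem.** If $\Omega\subset\mathbb C$ is open and its complement in the Riemann sphere is connected, then every holomorphic function on $\Omega$ is a locally uniform limit of polynomials.

Several ingredients are classical.

* Testing a measure against holomorphic functions that peak on a null set is the original idea of [RR]. The use of poles placed just off the null set comes from [Ø]; see also the elementary construction in [D].
* The closedness of the form $f\,dZ$ is basic in [BT] and [BH1].
* Our construction of the trace is a variant of the Taylor expansion arguments in [Br] and [BH1].

## 2. A lemma on two graphs

Let $I=[-2,2]$.

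**Lemma.** *Let $\gamma(s)=s+i\varphi(s)$ and $\eta(s)=s+i\psi(s)$, where $\varphi,\psi\in C^2(I)$ are real. Let $S\subset\{|\operatorname{Re}z|\ge1\}$ be compact. Suppose that a complex Borel measure $\nu$ on $I$ satisfies*
$$\Big|\int_I h(\gamma(s))\,d\nu(s)\Big|\le C\int_I|h(\eta(s))|\,ds+C\sup_S|h|\tag{1}$$
*for all holomorphic polynomials $h$, with $C$ independent of $h$. Then $\nu$ is absolutely continuous on $(-1,1)$.*

**Proof.** Put $D=\psi-\varphi$. Split a null set according to the sign of $D$ and use the inner regularity of $|\nu|$. It then suffices to show that $\nu(K)=0$ for each nonempty compact null set $K\subset(-1,1)$ on which $D\le0$ everywhere or $D\ge0$ everywhere.

Replacing $\gamma,\eta,S,\nu$ by their complex conjugates changes the sign of $D$. It also preserves (1), as one sees by applying (1) to $\overline{h(\bar z)}$. So we may assume that
$$D\le0\quad\text{on }K.$$
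Fix $M\ge1$ bounding $|\gamma'|$, $|\varphi''|$ and $|D'|$ on $I$, and put $B=8M^2$.

**Step 1: a rational function.** For $0<r<1$, choose a maximal set of points $s_1,\dots,s_n\in K$ with mutual distances at least $r$. Every point of $K$ is within $r$ of some $s_j$. The open intervals of length $r$ centred at the $s_j$ are disjoint and lie in the $r$-neighbourhood of the compact null set $K$. Hence $nr\le4$, and $nr\to0$ as $r\to0$.

Define
$$p_j=\gamma(s_j)+ir,\qquad g_r(z)=r\sum_{j=1}^n\frac{\gamma'(s_j)}{z-p_j}.$$
Since $\operatorname{Re}p_j\in K$,
$$|g_r(z)|\le\frac{Mnr}{\operatorname{dist}(\operatorname{Re}z,K)}\qquad\text{if }\operatorname{Re}z\notin K.\tag{2}$$

Since $D(s_j)\le0$ and $|s_j|<1$, the closed vertical rays going up from the poles $p_j$ miss the compact set $\gamma(I)\cup\eta(I)\cup S$. By Runge's theorem, (1) therefore holds, with the same $C$, for every $h$ holomorphic off these rays.

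**Step 2: its imaginary part.** We claim that for small $r$,
$$\operatorname{Im}g_r\ge1/B\ \text{ on }\gamma(K),\qquad \operatorname{Im}g_r\ge-B\ \text{ on }\gamma(I)\cup\eta(I).\tag{3}$$

Write a point of either graph as $z=\gamma(s)+iy$, where $y=0$ or $y=D(s)$. Direct computation gives
$$\operatorname{Im}\frac{\gamma'(s_j)}{z-p_j}
=\frac{r-y-\big[\varphi(s)-\varphi(s_j)-\varphi'(s_j)(s-s_j)\big]}{|z-p_j|^2}.$$
The bracket has modulus at most $M(s-s_j)^2\le M|z-p_j|^2$. Thus
$$\operatorname{Im}g_r(z)\ge P-Mnr,\qquad\text{where}\quad P=\sum_{j=1}^n\frac{r(r-y)}{|z-p_j|^2}.$$

If $z\in\gamma(K)$, then $y=0$, all terms of $P$ are positive, and $|z-p_j|\le Mr+r\le2Mr$ for some $j$. So $P\ge1/(4M^2)=2/B$. Since $nr\to0$, the first inequality in (3) follows.

For the second inequality it suffices to show that $P\ge-4M^2$, because $Mnr\le4M^2$. If $y\le r$, then $P\ge0$. If $y>r$, then for every $j$,
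$$y=D(s)\le D(s)-D(s_j)\le M|s-s_j|.$$
So the $r$-separated points $s_j$ all lie at distance at least $y/M$ from $s$. Summing on each side of $s$ gives
$$-P\le\sum_j\frac{ry}{(s-s_j)^2}
\le2\sum_{k=0}^\infty\frac{ry}{(y/M+kr)^2}
\le2ry\Big(\frac{M^2}{y^2}+\frac{M}{ry}\Big)\le4M^2.$$
This proves (3).

**Step 3: passing to the limit.** Fix $\lambda>0$ and put
$$h_r=1-e^{i\lambda g_r}.$$
By Step 1, $h_r$ satisfies (1). By (3), $|h_r|\le1+e^{\lambda B}$ on both graphs. By (2), as $r\to0$, $h_r$ tends to $0$ uniformly on $S$ and pointwise wherever $\operatorname{Re}z\notin K$. Write
$$\nu(K)=\int_Ih_r(\gamma)\,d\nu-\int_{I\setminus K}h_r(\gamma)\,d\nu+\int_Ke^{i\lambda g_r(\gamma)}\,d\nu ,$$
and let $r\to0$.

The first integral tends to $0$ by (1) and dominated convergence, because $K$ has Lebesgue measure zero. The second tends to $0$ by dominated convergence. Bounding the third by (3), we obtain
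$$|\nu(K)|\le e^{-\lambda/B}\,|\nu|(K).$$
Letting $\lambda\to\infty$ gives $\nu(K)=0$. ∎

## 3. Proof of Theorem 1

Both assertions are local, so we work near an arbitrary point of $U_0$, which we translate to $0$. We may assume $N\ge0$.

**Step 1: the two graphs.** Take a smooth $Z$ near the origin with $LZ=0$ and $dZ\ne0$. Since $Z_t=-aZ_x$, we have $Z_x\neq0$. Normalize $Z$ so that $Z(0,0)=0$ and $Z_x(0,0)=1$.

Choose a small rectangle $Q=[-\rho,\rho]\times[0,T]\subset U$ on which $\operatorname{Re}Z_x>0$. Then $\operatorname{Re}Z(-\rho,0)<0<\operatorname{Re}Z(\rho,0)$. After decreasing $T$ and multiplying $Z$ by a large positive constant, we have
$$\operatorname{Re}Z(-\rho,t)<-2,\qquad\operatorname{Re}Z(\rho,t)>2\qquad(0\le t\le T).$$
For each $t$, the map $x\mapsto s=\operatorname{Re}Z(x,t)$ is a diffeomorphism onto an interval containing $I$. So the parts of the curves $Z(\cdot,0)$ and $Z(\cdot,T)$ lying over $I$ are smooth graphs. Call them $\gamma$ and $\eta$, respectively.

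**Step 2: Taylor's formula and the trace.** For $w\in C^\infty(Q)$ vanishing near the sides $x=\pm\rho$, put
$$\Lambda_t(w)=\int_{-\rho}^{\rho}(fwZ_x)(x,t)\,dx,\qquad0<t\le T.$$
Since $Z_t=-aZ_x$ and $Lf=0$,
$$\partial_t(fwZ_x)-\partial_x(fwZ_t)=L(fw)\,Z_x=f\,(Lw)\,Z_x.$$
Integrating in $x$ gives
$$\frac{d}{dt}\Lambda_t(w)=\Lambda_t(Lw).\tag{4}$$
By iteration, $\Lambda_t(w)$ is smooth in $t$, with $k$-th derivative $\Lambda_t(L^kw)$. For $0<\varepsilon\le T$, Taylor's formula at $T$ reads
$$\Lambda_\varepsilon(w)=\sum_{k=0}^N\frac{(\varepsilon-T)^k}{k!}\Lambda_T(L^kw)-\int_\varepsilon^T\frac{(\varepsilon-t)^N}{N!}\Lambda_t(L^{N+1}w)\,dt.$$
In the integral, $|\varepsilon-t|^N|f(x,t)|\le t^N|f(x,t)|$, which is bounded. Hence $\Lambda_\varepsilon(w)$ converges as $\varepsilon\to0$, and
$$|\Lambda_\varepsilon(w)|\le|\Lambda_T(w)|+C\sum_{k=1}^{N+1}\sup_Q|L^kw|,\tag{5}$$
with $C$ independent of $\varepsilon$ and $w$.

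Taking $w=\theta(x)/Z_x$ with $\theta\in C_c^\infty(-\rho,\rho)$, we see that $\int f(x,\varepsilon)\theta(x)\,dx$ converges and is bounded by $C\|\theta\|_{C^{N+1}}$, uniformly in $\varepsilon$. So the distribution $bf$ exists.

For general $w$, we have $(wZ_x)(\cdot,\varepsilon)\to(wZ_x)(\cdot,0)$ in $C^{N+1}$. The same uniform bound therefore gives
$$\lim_{\varepsilon\to0}\Lambda_\varepsilon(w)=\langle bf,\,(wZ_x)(\cdot,0)\rangle.\tag{6}$$

**Step 3: applying the Lemma.** Suppose that $bf=\mu$ is a measure. Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$, and put
$$\kappa=\chi(\operatorname{Re}Z),\qquad S=Z(Q)\cap\{|\operatorname{Re}z|\ge\tfrac32\}.$$
Let $\nu$ be the measure on $I$ obtained by pushing $(\kappa Z_x)(\cdot,0)\,\mu$ forward under $x\mapsto\operatorname{Re}Z(x,0)$.

Given a polynomial $h$, take $w=\kappa\,h(Z)$ in (5). With constants independent of $h$, the three terms behave as follows.

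* By (6), $\Lambda_\varepsilon(w)\to\int_Ih(\gamma)\,d\nu$.
* Since $f(\cdot,T)$ is bounded, the substitution $s=\operatorname{Re}Z(x,T)$ gives $|\Lambda_T(w)|\le C\int_I|h(\eta)|\,ds$.
* Since $L(h(Z))=0$, we have $L^kw=(L^k\kappa)\,h(Z)$. For $k\ge1$ this vanishes where $|\operatorname{Re}Z|<\frac32$, so $\sup_Q|L^kw|\le C\sup_S|h|$.

Letting $\varepsilon\to0$ in (5) thus gives (1). By the Lemma, $\nu$ is absolutely continuous on $(-1,1)$. The map $x\mapsto\operatorname{Re}Z(x,0)$ is a diffeomorphism fixing $0$, and $\kappa Z_x\neq0$ near the origin. Hence $\mu$ is absolutely continuous near $0$. ∎

## 4. Continuous solutions without a growth hypothesis

The growth condition can be dropped if the trace is assumed to exist. Thus the absolute continuity conclusion of [BH2, Corollary 1.3] is also a consequence of the Lemma.

**Theorem 2.** *Let $L$ be locally integrable, and let $f\in C(U_+)$ satisfy $Lf=0$ in the sense of distributions. If $f(\cdot,t)$ converges in $\mathcal D'(U_0)$ to a measure $\mu$ as $t\to0^+$, then $\mu$ is absolutely continuous.*

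**Proof.** Keep the notation of Section 3. The computation leading to (4) is valid for distributions, and $\Lambda_t(w)$ and $\Lambda_t(Lw)$ are continuous on $(0,T]$. Therefore
$$\Lambda_\varepsilon(w)=\Lambda_T(w)-\int_\varepsilon^T\Lambda_t(Lw)\,dt.$$

For each smooth $\theta$ supported in $[-\rho,\rho]$, the function $t\mapsto\int f(x,t)\theta(x)\,dx$ is continuous on $(0,T]$ and has a limit at $0$, so it is bounded. The Banach–Steinhaus theorem, applied to the Fréchet space of these $\theta$, gives $m$ and $C$ such that
$$\Big|\int f(x,t)\theta(x)\,dx\Big|\le C\|\theta\|_{C^m}\qquad(0<t\le T).$$
This yields (6) as before. In place of (5), it yields
$$|\Lambda_\varepsilon(w)|\le|\Lambda_T(w)|+C\|Lw\|_{C^m(Q)}.$$

Take $w=\kappa\,h(Z)$ again, and let $S'$ be the closed $\frac12$-neighbourhood of $S$. Then $S'\subset\{|\operatorname{Re}z|\ge1\}$. Since $Lw=(L\kappa)\,h(Z)$ and $Z$ maps the support of $L\kappa$ into $S$, Cauchy's estimates give
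$$\|Lw\|_{C^m(Q)}\le C\sup_{S'}|h|.$$
So (1) holds with $S'$ in place of $S$, and the Lemma finishes the proof as before. ∎
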